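\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[The Milnor--Wood inequality for local products of surfaces]{A short proof of the Milnor--Wood inequality for local products of surfaces}
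\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bucher and Gelander proved that $|\chi(\xi)|\le 2^{-n}|\chi(M)|$ for every flat oriented vector bundle $\xi$ of rank $2n$ over a closed manifold $M$ covered by a product of $n$ hyperbolic planes. They deduced the generalized Chern conjecture for local products of symmetric surfaces. We prove both theorems by computing the Euler form of a harmonic metric. The proof consists of an integration by parts, a count of eigenspaces and the maximum principle. It uses neither bounded cohomology nor the superrigidity theorem, it treats all lattices at once, and it gives Milnor's inequality as the case $n=1$.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented manifold. An oriented real vector bundle $\xi$ of rank $m$ over $M$ is \emph{flat} if it carries a connection whose curvature vanishes. Such a bundle has the form $\pi_1(M)\backslash(\widetilde M\times\BR^m)$ for a representation $\rho:\pi_1(M)\to\GL^+(m,\BR)$. By a \emph{flat structure} on $M$ we mean a flat connection on $TM$. Affine manifolds have one, so the following extends the aspherical case of Chern's conjecture on affine manifolds.

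\begin{conj}[Generalized Chern conjecture]
If $M$ is aspherical and has a flat structure, then $\chi(M)=0$.
\end{conj}

Milnor \cite{Mi58} settled the case of surfaces, and Smillie \cite{Sm77} showed that asphericity cannot be dropped. In higher dimensions, Bucher and Gelander obtained the following result.

\begin{thm}[{\cite[Theorem 1.2]{BG11}}]\label{thm:flat}
Suppose that $M$ has a Riemannian metric for which $\widetilde M$ is a product of symmetric spaces of dimension two, and that $\chi(M)\neq0$. Then $M$ has no flat structure.
\end{thm}

This note gives a short proof of this theorem and of the sharp inequality behind it.

\subsection*{The Euler class}
We write $\eps(\xi)\in H^m(M,\BR)$ for the real Euler class of $\xi$. It vanishes when $m$ is odd and is multiplicative under direct sums. When $m=\dim M$, the \emph{Euler number} is $\chi(\xi)=\langle\eps(\xi),[M]\rangle$, and $\chi(TM)=\chi(M)$; see \cite{MS74}. Milnor's inequality says that $|\chi(\xi)|\le\frac12|\chi(M)|$ for a flat plane bundle over a hyperbolic surface.

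\subsection*{Statement of the main results}
Let $\HH$ be the hyperbolic plane and $\HH^n$ the product of $n$ copies of it.

\begin{thm}[{\cite[Theorem 1.3]{BG11}}]\label{thm:MW}
If $M$ is locally isometric to $\HH^n$, then every flat oriented vector bundle $\xi$ of rank $2n$ over $M$ satisfies
\[
|\chi(\xi)|\le \frac1{2^n}\,|\chi(M)|.
\]
\end{thm}

The constant is optimal (Remark \ref{rem:sharp}). We derive both theorems from a statement about irreducible flat bundles of arbitrary rank.

\begin{defn}
Let $X=X_1\times\dots\times X_n$, where each $X_i$ is $\HH$ or the unit sphere, of curvature $\kappa_i=-1$ or $\kappa_i=1$ respectively. A closed manifold $M=\Gamma\backslash X$ with universal cover $X$ is \emph{split} if $\Gamma\le\prod_i\Isom^+(X_i)$.
\end{defn}

A split manifold need not be a product, but its tangent bundle is a sum $T_1\oplus\dots\oplus T_n$ of parallel oriented plane bundles. The area form $\omega_i$ of $X_i$ descends to a parallel form on $M$, and
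\begin{equation}\label{eq:T}
\eps(T_i)=\frac{\kappa_i}{2\pi}[\omega_i],\qquad \eps(T_i)^2=0,\qquad \eps(T_1)\cdots\eps(T_n)=\eps(TM).
\end{equation}

\begin{thm}\label{thm:irr}
Let $M=\Gamma\backslash X$ be split, and let $\xi$ be the flat bundle of a representation $\rho:\Gamma\to\GL^+(m,\BR)$ which is irreducible over $\BR$. If $\eps(\xi)\ne0$, then $m=2$ and
\[
\eps(\xi)=c\,\eps(T_i)\quad\text{for some $i$ and some real $c$ with }|c|\le\tfrac12 .
\]
\end{thm}

\subsection*{Outline of the proof}
We give $\xi$ a harmonic metric $h$. Its existence, a theorem of Corlette valid over any closed manifold, is the one result we use beyond textbook differential geometry. An integration by parts shows that $h^{-1}dh$ is a sum of $n$ mutually commuting matrix valued forms, one on each $X_i$. Suppose that $k$ of these forms have noncommuting values. Counting eigenspaces gives $m\ge 2^k$, while the Euler form vanishes unless $m\le 2k$. This leaves $m=2$ and $m=4$. In rank four the Euler form is zero at every point, and in rank two the maximum principle gives $|c|\le\frac12$.

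The proof in \cite{BG11} decomposes $\Gamma$ into irreducible lattices and distinguishes a completely reducible, a rigid and a mixed case. It determines the Zariski closure of the holonomy using Margulis superrigidity, discards amenable pieces using bounded cohomology, and concludes with the proportionality principle for simplicial volume. The later product formula of \cite{BG12} gives a second route to Theorem \ref{thm:MW}, which still rests on superrigidity, on lemmas of \cite{BG11} and on Milnor's inequality. None of these results is needed here.

Each of our three steps has a precedent. The integration by parts is a matrix form of the Bochner formula on products with which the harmonic map approach to superrigidity begins; see Mok--Siu--Yeung \cite[\S11]{MSY93} and also Jost--Yau \cite{JY93}. The idea of reaching plane bundles by a dimension count, with one exceptional case in rank four, is due to Bucher and Gelander \cite[Proposition 6.1 and Lemma 4.1]{BG11}. The last step adapts the proofs of Kneser's inequality by Eells and Wood \cite{EW76} and of Milnor's inequality by Hitchin \cite{Hi87}. All three steps are proved in full below.

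\subsection*{Structure of the paper}
Section \ref{sec:back} collects the standard facts we use. Sections \ref{sec:prod}, \ref{sec:van} and \ref{sec:plane} contain the three steps, and Section \ref{sec:proofs} deduces the theorems.

\section{Background}\label{sec:back}

\subsection{Harmonic metrics}
Let $M=\Gamma\backslash X$ be a closed Riemannian manifold with universal cover $X$, and let $\xi$ be the flat bundle of $\rho:\Gamma\to\SL(m,\BR)$. Let $\PP_m\cong\SL(m,\BR)/\SO(m)$ be the space of positive definite symmetric matrices $p$ of determinant one, with the invariant metric $\frac12\tr\big((p^{-1}dp)^2\big)$. Then $\PP_2=\HH$. A metric on $\xi$ of determinant one is a smooth map
\[
h:X\to\PP_m\qquad\text{with}\qquad h(\gamma x)=\rho(\gamma)^{-\mathsf T}h(x)\rho(\gamma)^{-1}\quad(\gamma\in\Gamma).
\]
The matrix valued $1$-form $\theta=h^{-1}dh$ satisfies
\begin{equation}\label{eq:equiv}
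\gamma^*\theta=\rho(\gamma)\,\theta\,\rho(\gamma)^{-1}.
\end{equation}
At a point of $X$, write $A^*=h^{-1}A^{\mathsf T}h$ for the adjoint of a matrix $A$ with respect to $h$, and put $|A|^2=\tr(A^*A)$. The values of $\theta$ are traceless and self-adjoint. In particular they are diagonalizable over $\BR$.

Let $\nabla$ be the Levi-Civita connection of $X$, applied to matrices entry by entry. In an orthonormal frame $(e_a)$, write $\theta_a=\theta(e_a)$ and $\nabla_a\theta_b=(\nabla_{e_a}\theta)(e_b)$. The harmonic map equation for $h$ reads
\begin{equation}\label{eq:harm}
\sum_a\nabla_a\theta_a=0 .
\end{equation}

\begin{thm}[Corlette \cite{Co88}; see also \cite{Do87,La91}]\label{thm:Corlette}
If $\rho(\Gamma)$ has reductive Zariski closure, in particular if $\rho$ is irreducible over $\BR$, then $\xi$ has a metric $h$ satisfying \eqref{eq:harm}.
\end{thm}

\subsection{The Euler form}
For any metric $h$, the connection $d+\frac12\theta$ descends to $\xi$ and preserves $h$. Since $d\theta=-\theta\wedge\theta$, its curvature is $\Omega=-\frac14\theta\wedge\theta$, that is,
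\begin{equation}\label{eq:curv}
\Omega(e_a,e_b)=-\tfrac14[\theta_a,\theta_b].
\end{equation}
For even $m$, the closed form $\Pf(\Omega/2\pi)$ represents $\eps(\xi)$ \cite[Appendix C]{MS74}. For $m=2$ this gives
\begin{equation}\label{eq:rank2}
\eps(\xi)=\pm\frac1{4\pi}[h^*\omega_\HH],
\end{equation}
where $\omega_\HH$ is the area form. Indeed, by invariance it suffices to compute at the identity matrix of $\PP_2$. There $A=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ are orthonormal, and $\Pf(-\frac14[A,B])=-\frac12$.

\subsection{Harmonic maps between surfaces}
Let $u$ be a harmonic map from an oriented surface of curvature $\kappa$ to $\HH$. Write $du=\partial u+\bar\partial u$ for the decomposition into complex linear and antilinear parts, so that the Jacobian of $u$ is $J=|\partial u|^2-|\bar\partial u|^2$. With $\Delta=\Div\operatorname{grad}$, one has the classical local identity \cite{SY78}
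\begin{equation}\label{eq:SY}
\Delta\log|\partial u|=J+\kappa\qquad\text{wherever }\partial u\neq0 .
\end{equation}
It holds because harmonicity makes $\partial u$ a holomorphic section of the Hermitian line bundle of complex linear maps from the tangent bundle to $u^*T\HH$, and this bundle has curvature $-J-\kappa$.

\section{Harmonic metrics over local products}\label{sec:prod}

In Sections \ref{sec:prod}--\ref{sec:plane}, the manifold $M=\Gamma\backslash X$ is split, $\rho:\Gamma\to\SL(m,\BR)$ is irreducible, and $h$ is a harmonic metric on its flat bundle $\xi$. Let $S_i$ be the set of all matrices $\theta(v)$, where $v$ is a vector tangent to the factor $X_i$ at any point of $X$.

\begin{prop}\label{prop:commute}
For $i\ne j$, every element of $S_i$ commutes with every element of $S_j$.
\end{prop}

\begin{proof}
Differentiating $\theta=h^{-1}dh$ gives $\nabla_a\theta_b=h^{-1}\nabla^2h(e_a,e_b)-\theta_a\theta_b$. The first term on the right is self-adjoint and symmetric in $a,b$. Hence
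\begin{equation}\label{eq:sym}
(\nabla_a\theta_b)^*=\nabla_b\theta_a,\qquad \nabla_b\theta_a-\nabla_a\theta_b=[\theta_a,\theta_b].
\end{equation}
Now fix $i$. Let $e_a$ run through an orthonormal frame of $T_i$ and $e_b$ through one of $T_i^\perp$. The vector field
\[
Z=\sum_{a,b}\Big(\tr(\theta_a\nabla_b\theta_b)\,e_a-\tr(\theta_a\nabla_a\theta_b)\,e_b\Big)
\]
does not depend on these frames, and descends to $M$ by \eqref{eq:equiv}. Since $T_i$ and $T_i^\perp$ are parallel,
\begin{align*}
\Div Z={}&\sum_{a,b}\Big(\tr(\nabla_a\theta_a\,\nabla_b\theta_b)-\tr(\nabla_b\theta_a\,\nabla_a\theta_b)\Big)\\
&+\sum_{a,b}\tr\big(\theta_a(\nabla_a\nabla_b-\nabla_b\nabla_a)\theta_b\big).
\end{align*}
The last sum vanishes, because the curvature tensor of a product satisfies $R(e_a,e_b)=0$. The matrix $\tau=\sum_a\nabla_a\theta_a$ is self-adjoint, and $\sum_b\nabla_b\theta_b=-\tau$ by \eqref{eq:harm}. Thus, by \eqref{eq:sym},
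\[
\Div Z=-|\tau|^2-\sum_{a,b}|\nabla_a\theta_b|^2 .
\]
Integrating over $M$ gives $\nabla_a\theta_b=0$, and then \eqref{eq:sym} gives
\[
\nabla_b\theta_a=0,\qquad[\theta_a,\theta_b]=0 .
\]
By the first equation, the value of $\theta$ on a vector $v\in T_{x_i}X_i$ does not depend on the other coordinates of the base point. The same holds for $v'\in T_{x_j}X_j$. We may therefore evaluate $\theta(v)$ and $\theta(v')$ at a single point of $X$ having coordinates $x_i$ and $x_j$. There they commute by the second equation.
\end{proof}

\section{Vanishing of the Euler class in rank other than two}\label{sec:van}

This section is devoted to the following reduction.

\begin{prop}\label{prop:rank2}
If $\eps(\xi)\ne0$, then $m=2$ and $h$ depends on only one of the coordinates $x_i\in X_i$.
\end{prop}

\begin{lem}\label{lem:count}
Let $R_1,\dots,R_k$ be sets of diagonalizable endomorphisms of a real vector space $V\neq0$. Suppose that elements of different sets commute, and that no $R_i$ has a common eigenvector. Then $\dim V\ge2^k$.
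\end{lem}

\begin{proof}
This is clear for $k=0$. For $k\ge1$, some element of $R_k$ is not scalar, so it has at least two eigenspaces. Each of them is invariant under $R_1,\dots,R_{k-1}$, and so has dimension at least $2^{k-1}$ by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank2}]
Number the factors so that the sets $S_i$ containing two noncommuting matrices are $S_1,\dots,S_k$. For $i\le k$, the common eigenvectors of $S_i$ span a proper subspace of $\BR^m$. This subspace is $\rho(\Gamma)$-invariant by \eqref{eq:equiv}, so it is zero. Proposition \ref{prop:commute} and Lemma \ref{lem:count} now give $m\ge2^k$.

As $\eps(\xi)\ne0$, the rank $m$ is even and $\Pf\Omega\ne0$ at some point $x\in X$. Let $A_i,B_i\in S_i$ be the values of $\theta$ on an oriented orthonormal basis of $T_i$ at $x$. By \eqref{eq:curv} and Proposition \ref{prop:commute}, at this point
\[
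\Omega=\sum_{i=1}^kF_i\,\omega_i,\qquad F_i=-\tfrac14[A_i,B_i].
\]
So the nonzero $m$-form $\Pf\Omega$ is a polynomial in $\omega_1,\dots,\omega_k$. Since $\omega_i^2=0$, we obtain
\[
2^k\le m\le 2k .
\]
Only two cases remain.

\medskip
\noindent\emph{Case 1: $k=2$ and $m=4$.} Use $h(x)$ to identify skew-adjoint matrices with elements of $\Lambda^2\BR^4$, and $\Lambda^4\BR^4$ with $\BR$. Then $\Pf\Omega=(F_1\wedge F_2)\,\omega_1\wedge\omega_2$. In particular $F_1\ne0$, so $A_1$ is not scalar. Its eigenspaces are $S_2$-invariant, so none of them is a line. They are therefore two orthogonal planes $P$ and $Q$. Being a commutator with $A_1$, the matrix $F_1$ maps $P$ into $Q$ and $Q$ into $P$. The matrix $F_2$ commutes with $A_1$, so it preserves $P$ and $Q$. In other words,
\[
F_1\in P\wedge Q,\qquad F_2\in\Lambda^2P\oplus\Lambda^2Q .
\]
As $\Lambda^3P=\Lambda^3Q=0$, we get $F_1\wedge F_2=0$, a contradiction.

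\medskip
\noindent\emph{Case 2: $k=1$ and $m=2$.} Let $A\in S_j$ with $j\ne1$. The eigenspaces of $A$ are $S_1$-invariant, so none of them is a line. Thus $A$ is scalar, and being traceless it is zero. Hence $dh$ vanishes on $T_j$ for all $j\neq1$, and $h$ depends only on $x_1$.
\end{proof}

\section{An inequality for plane bundles}\label{sec:plane}

\begin{prop}\label{prop:plane}
Suppose that $m=2$ and that $h(x)=u(x_i)$ for a map $u:X_i\to\HH$. Then $\eps(\xi)=c\,\eps(T_i)$ with $|c|\le\frac12$.
\end{prop}

\begin{proof}
The map $u$ is harmonic because $h$ is. It is equivariant for actions of $\Gamma$ on $X_i$ and $\HH$ by orientation-preserving isometries. So its Jacobian $J$ and $|\partial u|$, regarded as functions on $X$, descend to $M$. They depend only on $x_i$, so \eqref{eq:SY} holds on $M$ with $\kappa=\kappa_i$.

Let $t$ be the mean value of $J$ on $M$, with the target $\HH$ oriented so that $t\ge0$. Choose a smooth function $w$ on $M$ with
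\[
\Delta w=J-t .
\]
Since $\omega_i$ is parallel, the closed form $t\omega_i-h^*\omega_\HH=(t-J)\omega_i$ equals $(dd^*+d^*d)(w\omega_i)$. By the Hodge decomposition it is exact. Hence, by \eqref{eq:rank2} and \eqref{eq:T},
\[
\eps(\xi)=\pm\frac t{4\pi}[\omega_i]=\pm\frac t2\,\eps(T_i).
\]
It remains to show that $t\le1$, and we may assume $t>0$. As $|\partial u|^2\ge J$, the continuous function $e^{-w}|\partial u|$ has a positive maximum on $M$. At a point where it is attained, \eqref{eq:SY} gives
\[
0\ge\Delta\big(\log|\partial u|-w\big)=(J+\kappa_i)-(J-t)=\kappa_i+t .
\]
Thus $t\le-\kappa_i\le1$.
\end{proof}

\section{The proofs of Theorems \ref{thm:flat}, \ref{thm:MW} and \ref{thm:irr}}\label{sec:proofs}

\noindent\textbf{Proof of Theorem \ref{thm:irr}.}
Replacing $\rho$ by $(\det\rho)^{-1/m}\rho$ tensors $\xi$ with an oriented, hence trivial, real line bundle. We may thus assume that $\rho$ takes values in $\SL(m,\BR)$. Choose a harmonic metric by Theorem \ref{thm:Corlette}, and apply Propositions \ref{prop:rank2} and \ref{prop:plane}.
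\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:MW}.}
We allow $\widetilde M$ to be any product of $n$ nonflat symmetric surfaces. Passing to a finite cover multiplies both sides of the inequality by the degree, so we may replace $\Gamma=\pi_1(M)$ by any subgroup of finite index. Isometries of $\widetilde M$ permute its factors. After such a replacement and a rescaling of the factors, $M$ is therefore split.

Let $\rho$ be the holonomy of $\xi$. Among the finite index subgroups of $\Gamma$, pass to one for which $\BR^{2n}$ has a composition series of the greatest possible length $r$. The composition factors then stay irreducible on every further subgroup of finite index, so we can also arrange that they have positive determinants. They define irreducible flat oriented bundles $\xi_1,\dots,\xi_r$. Exact sequences of smooth vector bundles split, so $\xi\cong\xi_1\oplus\dots\oplus\xi_r$ as a vector bundle, and
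\[
\eps(\xi)=\pm\,\eps(\xi_1)\cdots\eps(\xi_r).
\]
We may assume that $\chi(\xi)\ne0$. Then every $\eps(\xi_j)$ is nonzero. By Theorem \ref{thm:irr}, each $\xi_j$ has rank two, so that $r=n$, and $\eps(\xi_j)=c_j\,\eps(T_{i_j})$ with $|c_j|\le\frac12$. Since $\eps(T_i)^2=0$, the indices $i_1,\dots,i_n$ are distinct. By \eqref{eq:T} we conclude that $\eps(\xi)=\pm c_1\cdots c_n\,\eps(TM)$, and therefore
\[
|\chi(\xi)|=|c_1\cdots c_n|\,|\chi(M)|\le\frac1{2^n}|\chi(M)|,
\]
as required.
\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:flat}.}
A Euclidean factor of $\widetilde M$ would make the Gauss--Bonnet--Chern integrand vanish. As $\chi(M)\ne0$, there is no such factor, and the preceding proof applies to $M$. If $TM$ were flat, it would give $0<|\chi(M)|\le2^{-n}|\chi(M)|$, which is absurd.
\qed

\begin{rem}\label{rem:sharp}
The sharpness of the inequality \cite[Theorem 1.7]{BG11} can be read off from \eqref{eq:rank2}. Let $M=\Gamma\backslash\HH^n$ be split, and suppose that $\Gamma\le\PSL(2,\BR)^n$ lifts to $\SL(2,\BR)^n$. By Selberg's lemma, applied to the preimage of $\Gamma$, this holds after passing to a finite cover. The $i$-th component of the lift defines a flat plane bundle $\xi_i$, and the $i$-th projection $\HH^n\to\HH=\PP_2$ is a metric on it. Hence $\eps(\xi_i)=\pm\frac12\eps(T_i)$, and $\xi_1\oplus\dots\oplus\xi_n$ has Euler number $\pm2^{-n}\chi(M)$.
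\end{rem}

\begin{rem}
Suppose that $\Gamma\le\PSL(2,\BR)^n$ has dense projection to every factor, as it does for Hilbert--Blumenthal manifolds. A continuous $\Gamma$-invariant function of $x_i$ alone is then constant. If $t>0$ in the proof of Proposition \ref{prop:plane}, it follows that $|\partial u|$ is a positive constant, and \eqref{eq:SY} gives $J=t=1$. So every nonzero Euler number of a flat bundle over $M$ equals $\pm2^{-n}\chi(M)$, as in \cite[Corollary 1.10]{BG11}.
\end{rem}

\end{document}
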